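# Cameron's greedy conjecture is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** The greedy algorithm builds a base for a permutation group by repeatedly choosing a point in a longest orbit of the current stabiliser. Cameron conjectured in 1999 that, for primitive groups, the result is within a constant factor of the minimum base size. We disprove this: there are primitive groups of base size 3 in which every greedy base is arbitrarily long. More precisely, for all $3\le b\le g$ there is a primitive group of base size $b$ in which every greedy base has size exactly $g$. The conjecture fails in every O'Nan–Scott type other than diagonal and almost simple, and choosing several points at a time does not repair it. We also complete the proof of the conjecture for almost simple groups with non-classical socle.

## 1. Introduction

A *base* for a finite permutation group $G\le \mathrm{Sym}(\Omega)$ is a sequence of points with trivial pointwise stabiliser. The least size of a base is denoted by $b(G)$. For primitive groups, $b(G)$ is tightly controlled by the stabilisers of a few points. For example, Burness and Shalev [BS] proved that $b(G)=O(d)$ if a point stabiliser has no section $A_d$. It is natural to ask whether a nearly minimal base can be found by making each successive stabiliser as small as possible.

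A *greedy base* is obtained by repeatedly choosing a point in a longest orbit of the stabiliser of the points already chosen, and stopping when that stabiliser is trivial. Ties may be broken arbitrarily. Write $\mathcal G(G)$ and $\mathcal G^-(G)$ for the largest and smallest sizes of a greedy base.

Blaha [Bl] proved that $\mathcal G(G)=O(b(G)\log\log n)$ for groups of degree $n$, and gave intransitive examples showing that this is sharp. Cameron proposed that primitive groups behave much better.

**Cameron's Greedy Conjecture** [C]. *There is an absolute constant $c$ such that $\mathcal G(G)\le c\,b(G)$ for every finite primitive group $G$.*

The best previous results for primitive groups are as follows.

- Del Valle [D] proved that $\mathcal G(G)=b(G)$ when $G$ is almost simple with sporadic socle.
- Del Valle and Roney-Dougal [DR] proved the conjecture for socle $A_m$, except for the actions on $r$-subsets with $2r<m<4r^2$.
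- Brenner, del Valle and Roney-Dougal [BDR] proved that $\mathcal G(G)=b(G)$ when $|G|$ is odd. They also found a soluble group with $\mathcal G(G)>4$, disproving a conjecture of Seress.
- Huang and Roney-Dougal [HR] proved the conjecture for diagonal type, with the sharp constant $4/3$.

We show that, for primitive groups, greedy bases are not bounded by any function of $b(G)$, however ties are broken. Logarithms are to base 2, and $\log^* n$ is the number of times $\log$ must be applied to $n$ to reach a value at most 1.

**Theorem 1.** *Fix $b\ge3$. For every $T\ge1$ there is a primitive affine group $G_T$, of degree $n_T$, such that $b(G_T)=b$ and*
$$\mathcal G^-(G_T)>(b-2)(T+1).$$
*Moreover, $\mathcal G^-(G_T)\ge (b-2-o(1))\log^* n_T$ as $T\to\infty$.*

We also determine exactly which values the two invariants can take together.

**Theorem 2.** *Let $b,g$ be positive integers. There is a primitive group $G$ with $b(G)=b$ and $\mathcal G(G)=g$ if and only if $b=g\le2$ or $3\le b\le g$. In each case $G$ can be chosen affine, with every greedy base of size exactly $g$.*

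Counterexamples can be built from any non-regular primitive group, and they persist if the algorithm optimises several points at once.

**Theorem 3.** *Let $t\ge1$.*

*(a) For every non-regular primitive group $L$ there is a transitive group $P$ such that the primitive group $G=L\wr P$ satisfies $b(G)\le b(L)+1$ and $\mathcal G^-(G)\ge t$.*

*(b) Let $\ell\ge1$. Consider the algorithm which, in each round, adjoins an $\ell$-tuple of points minimising the order of the resulting stabiliser. There is a primitive group $G$ with $b(G)\le3\ell+1$ on which every run takes at least $t$ rounds.*

In the eight-type form of the O'Nan–Scott theorem, taking $L$ of type HA, AS, SD, HS or TW in (a) gives counterexamples of type HA, PA, CD, HC or TW, respectively. The conjecture holds for the diagonal types SD and HS by [HR]. For the remaining type we prove the following, which closes the gap left in [DR].

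**Theorem 4.** *There is an absolute constant $c$ such that $\mathcal G(G)\le c\,b(G)$ for every almost simple primitive group $G$ whose socle is not a classical group.*

The proofs of Theorems 1–3 use neither the classification of finite simple groups nor computer calculations.

The main idea is as follows. A greedy point for $K\wr S_d$ distributes its coordinates among the $K$-orbits roughly in proportion to their lengths. Take $K=H\wr S_k$, where $H$ has a fixed point. We arrange that one of the $K$-orbits used has this fixed point in one coordinate. A whole copy of $H$ then survives the greedy step, so the algorithm has wasted a step on that copy. For large $k$, the required $d$ is small enough that the base size stays bounded, and the construction can be iterated.

A greedy choice with zero coordinates in a wreath product is also used in the example of [BDR]. Exchange arguments like those below appear in [DR].

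## 2. The greedy algorithm in wreath products

All permutation groups act faithfully on finite sets with at least two points. The trivial group is allowed.

For $K\le\mathrm{Sym}(\Omega)$, call a point *$K$-greedy* if it lies in a longest $K$-orbit. Let $\nu(K)$ be the number of longest orbits, and let $R_c(K)$ be the number of regular orbits on $\Omega^c$. Thus $b(K)\le c$ if and only if $R_c(K)>0$.

Both greedy invariants vanish for $K=1$. For $K\ne1$,
$$\mathcal G^-(K)=1+\min_\alpha\mathcal G^-(K_\alpha),\qquad \mathcal G(K)=1+\max_\alpha\mathcal G(K_\alpha),$$
where $\alpha$ runs over the $K$-greedy points. If $G$ is transitive with point stabiliser $H$, then each of $b,\mathcal G^-,\mathcal G$ is exactly one larger for $G$ than for $H$.

Direct products act on Cartesian products. For $P\le S_d$, the group $K\wr P$ acts on $\Omega^d$ in product action. We have $(K\wr P)\wr Q=K\wr(P\wr Q)$, where the top group $P\wr Q$ has its imprimitive action.

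If $L$ is primitive and non-regular and $P$ is transitive, then $L\wr P$ is primitive [DM, Lemma 2.7A]. Its point stabiliser is $L_\delta\wr P$, and it is affine if $L$ is affine.

**Lemma 2.1.** *If $K=K_1\times\dots\times K_r$, then $\nu(K)=\prod_i\nu(K_i)$, $\mathcal G^-(K)=\max_i\mathcal G^-(K_i)$ and $\mathcal G(K)=\max_i\mathcal G(K_i)$.*

*Proof.* A point is greedy exactly when all its coordinates are greedy, and its stabiliser is the product of their stabilisers. A greedy run therefore consists of independent greedy runs in the factors, and it ends when the last of them ends. ∎

The *pattern* of $\omega\in\Omega^d$ is the sequence of $K$-orbits containing its coordinates. The orbits of $K\wr P$ correspond to the $P$-orbits on patterns. After applying an element of $K^d$, we may assume that coordinates in the same $K$-orbit are equal. The stabiliser of $\omega$ is then $\prod_iK_{\omega_i}$, extended by the stabiliser in $P$ of the pattern. We need two cases.

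- Let $P=S_d$. Suppose that each $K$-orbit $O$ occurs $m_O$ times in the pattern, and choose $\alpha_O\in O$. The orbit length and the stabiliser are
$$d!\prod_O\frac{|O|^{m_O}}{m_O!}\qquad\text{and}\qquad\prod_{O:\,m_O>0}K_{\alpha_O}\wr S_{m_O}.\tag{1}$$
We say that $\omega$ *uses* $O$ if $m_O>0$.

- Let $P=C_k$, of prime degree $k$. The stabiliser is $\prod_iK_{\omega_i}$ if the pattern is non-constant, and $K_{\omega_1}\wr C_k$ if it is constant.

Identifying $(\Omega^d)^c$ with $(\Omega^c)^d$ gives the same descriptions for stabilisers of $c$-tuples. In particular $b(K\wr P)\ge b(K)$, and
$$R_c(K\wr S_d)=\binom{R_c(K)}{d},\qquad R_c(K\wr C_k)=\frac{R_c(K)^k-R_c(K)}{k}\quad(k\text{ prime}).\tag{2}$$
Compare [BC, Theorem 2.13].

**Lemma 2.2.** *Let $\omega$ be a greedy point for $K\wr S_d$, with multiplicities $(m_O)$.*

*(i) If $\omega$ uses an orbit, then it uses every strictly longer orbit. In particular, it uses a longest orbit.*

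*(ii) $m_O\ge\lfloor d|O|/|\Omega|\rfloor$ for every $K$-orbit $O$.*

*(iii) If $\nu(K)\ge d$, then $\nu(K\wr S_d)=\binom{\nu(K)}d$ and $\mathcal G(K\wr S_d)\le\max\{1,\mathcal G(K)\}$.*

*Proof.* Moving one coordinate from an orbit $O'$ to an orbit $O$ cannot increase the length in (1). Hence
$$m_{O'}|O|\le(m_O+1)|O'|.$$
This also holds if $m_{O'}=0$, and it holds strictly if $O'=O$. Part (i) follows by taking $m_O=0$. Summing over $O'$ gives $d|O|<(m_O+1)|\Omega|$, which proves (ii).

If $\nu(K)\ge d$, then by (1) the greedy points are exactly those using $d$ distinct longest orbits. Their stabilisers are direct products of stabilisers of $K$-greedy points. Now (iii) follows from Lemma 2.1. ∎

The next lemma forces every greedy run for $K\wr S_d$ to follow a prescribed sequence, which need not be greedy, in some of its coordinates.

**Lemma 2.3.** *Let $s\ge0$ and $\alpha=(\alpha_1,\dots,\alpha_s)\in\Omega^s$, with $K_\alpha\ne1$. Put $p=|\alpha^K|/|\Omega|^s$. If $dp\ge2^s$, then*
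$$\mathcal G^-(K\wr S_d)\ge s+\mathcal G^-(K_\alpha).$$

*Proof.* For $s=0$ we must show that $\mathcal G^-(K\wr S_d)\ge\mathcal G^-(K)$ for all $d\ge1$. We prove this for all $K$ by induction on $|K|$, the case $K=1$ being trivial.

By Lemma 2.2(i), the stabiliser of any greedy point has a direct factor $K_\beta\wr S_m$, where $\beta$ is $K$-greedy and $m\ge1$. By induction,
$$\mathcal G^-(K_\beta\wr S_m)\ge\mathcal G^-(K_\beta)\ge\mathcal G^-(K)-1.$$
Lemma 2.1 completes this case.

Now let $s\ge1$ and use induction on $s$. Write $p=p_1p'$, where $p_1=|\alpha_1^K|/|\Omega|$. Then $p'$ is the proportion of $\Omega^{s-1}$ occupied by the $K_{\alpha_1}$-orbit of $(\alpha_2,\dots,\alpha_s)$.

Since $dp_1\ge1$, Lemma 2.2(ii) shows that the stabiliser of any greedy point has a direct factor $K_{\alpha_1}\wr S_m$ with $m\ge\lfloor dp_1\rfloor\ge dp_1/2$. Thus $mp'\ge2^{s-1}$, and induction gives
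$$\mathcal G^-(K_{\alpha_1}\wr S_m)\ge s-1+\mathcal G^-(K_\alpha).$$
The result follows from Lemma 2.1. ∎

## 3. Proof of Theorem 1

Put
$$s=b-2,\qquad q=2^{8T},\qquad k=8s^2T,$$
so that $q^{s^2}=2^k$. Let $W=\mathbb F_q^s$, $H_0=\mathrm{GL}_s(q)$ and $N_0=1$. For $0\le t<T$, define
$$d_t=2^{3kN_t},\qquad H_{t+1}=(H_t\wr S_k)\wr S_{d_t},\qquad N_{t+1}=kd_tN_t.$$
Then $H_t=H_0\wr P_t$ acts on $W^{N_t}$, where $P_t$ is transitive of degree $N_t$. The group
$$G_T=\mathrm{AGL}_s(q)\wr P_T$$
is primitive and affine, with point stabiliser $H_T$.

**Greedy bases.** Fix $t<T$, and write $N=N_t$ and $K=H_t\wr S_k$. Regard an $s$-tuple of points of $W^{kN}$ as an element of $(W^s)^{kN}$. Let $\alpha$ have the zero tuple in its first $N$ coordinates, and a fixed ordered basis of $W$ in each of the others. By (1),
$$K_\alpha=H_t\times(J\wr S_{k-1})$$
for some $J\le H_t$. Hence $K_\alpha\ne1$ and $\mathcal G^-(K_\alpha)\ge\mathcal G^-(H_t)$.

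We have $H_0^{kN}\le K$ and $|H_0|=q^{s^2}\prod_{i=1}^s(1-q^{-i})\ge q^{s^2}/2$. So the proportion $p$ of all $s$-tuples that lie in $\alpha^K$ satisfies
$$p\ge\frac{|H_0|^{(k-1)N}}{q^{s^2kN}}\ge2^{-(k-1)N}q^{-s^2N}\ge2^{-2kN}.$$
Therefore $d_tp\ge2^{kN}\ge2^s$, and Lemma 2.3 gives
$$\mathcal G^-(H_{t+1})\ge s+\mathcal G^-(H_t).$$
Since $\mathcal G^-(H_0)=s$, we obtain $\mathcal G^-(G_T)\ge1+s(T+1)$.

**The minimum base size.** As $R_s(H_0)=1$, formula (2) gives $R_s(H_0\wr S_k)=0$. Thus $b(H_T)\ge s+1$.

For a group $A$ acting on $W^N$ with $R_{s+1}(A)>0$, put
$$\rho(A)=\frac{\log R_{s+1}(A)}{N}.$$
If $\rho(A)\ge(\log m)/N$, then $R_{s+1}(A)\ge m$. In that case (2) and the inequality $\binom Rm\ge(R/m)^m$ give
$$\rho(A\wr S_m)\ge\rho(A)-\frac{\log m}{N}.\tag{3}$$

The regular orbits of $H_0$ on $W^{s+1}$ correspond to the kernels of the linear surjections $\mathbb F_q^{s+1}\to W$. There are $1+q+\dots+q^s$ such kernels, so $\rho(H_0)>8sT$.

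The losses in (3), summed over the $2T$ wreath products in the construction, are
$$\sum_{t=0}^{T-1}\left(\frac{\log k}{N_t}+\frac{\log d_t}{kN_t}\right)\le\log k+4T\le2s+5T\le7sT.$$
Here we used $N_t\ge k$ for $t\ge1$, and $\log k=3+2\log s+\log T\le2s+T$. Thus (3) applies at every stage, and $R_{s+1}(H_T)>0$. It follows that $b(H_T)=s+1$ and $b(G_T)=b$.

**The degree.** Put $x_t=kN_t$. Then $\log n_T\le x_T$, $x_0=k\ge8$, and
$$6x_{t+1}=6kx_t2^{3x_t}\le2^{6x_t}.$$
Hence $\log^*n_T\le T+1+\log^*(48s^2T)=(1+o(1))(T+1)$. This proves Theorem 1. ∎

## 4. Proof of Theorem 3

We now give a version of the construction that works with any starting group. Call $H\le\mathrm{Sym}(\Omega)$ *pointed* if it is non-trivial, fixes some point $0$, and has a unique longest orbit.

Let $H$ be pointed, and let its longest orbit $O_1$ have length $M\ge2$. For a prime $k$, put
$$X=H\wr C_k,\qquad\mu=kM^{k-1},\qquad d=\sum_O\left\lfloor\frac{|O|}{\mu}\right\rfloor,\qquad H^{[k]}=X\wr S_d,$$
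where $O$ runs over the $X$-orbits on $\Omega^k$.

For $\alpha\in O_1$, the $X$-orbit $O^*$ of $(0,\alpha,\dots,\alpha)$ has length exactly $\mu$. In particular $d\ge1$.

**Proposition 4.1.** *Let $H$ be pointed.*

*(i) $H^{[k]}$ is pointed, and $\mathcal G^-(H^{[k]})\ge\mathcal G^-(H)+1$.*

*(ii) For every sufficiently large prime $k$,*
$$d<\frac{2^{k/2}-2}{k}.\tag{4}$$

*(iii) If (4) holds and $R_c(H)\ge2$, then $R_c(H^{[k]})\ge2$.*

*Proof.* (i) Put $\lambda_O=|O|/\mu$. By (1), the longest orbits of $H^{[k]}$ correspond to the multiplicities that maximise
$$\prod_O\frac{\lambda_O^{m_O}}{m_O!}\qquad\text{subject to}\qquad\sum_Om_O=d.$$
The largest non-negative integer maximising $\lambda^m/m!$ is $\lfloor\lambda\rfloor$. The choice $m_O=\lfloor\lambda_O\rfloor$ has sum $d$ and maximises every factor. Any other maximiser must also maximise every factor, so it has $m_O\le\lfloor\lambda_O\rfloor$ for all $O$. The condition on the sum then forces equality.

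Thus $H^{[k]}$ has a unique longest orbit. It also fixes $(0,\dots,0)$, so it is pointed.

Every greedy point has $m_{O^*}=1$, so its stabiliser has the direct factor
$$X_{(0,\alpha,\dots,\alpha)}=H\times H_\alpha^{k-1}.$$
The inequality follows from Lemma 2.1.

(ii) If the pattern of an $X$-orbit $O$ has exactly $j$ entries different from $O_1$, then
$$\lambda_O\le\frac{kM^{k-j}(M-1)^j}{kM^{k-1}}=M\left(1-\frac1M\right)^j.$$
This is at most $M$, and it is less than 1 if $j>M^2$. At most $(k|\Omega|)^{M^2}$ patterns have $j\le M^2$. Hence $d\le M(k|\Omega|)^{M^2}$, which is polynomial in $k$.

(iii) By (2) and (4), $R_c(X)\ge(2^k-2)/k>d$. Hence $R_c(H^{[k]})=\binom{R_c(X)}d\ge2$. ∎

**Example.** The group $H=C_2\wr C_3$ has orbits of lengths $1,6,8,12$ on $\mathbb F_3^3$, and $\mathcal G^-(H)=2$. For $k=2$, the $X$-orbits have lengths
$$1,\ 12,\ 16,\ 24,\ 36,\ 64,\ 96,\ 144,\ 144,\ 192.$$
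So $\mu=24$ and $d=28$, while $R_2(X)=190$. The primitive group $S_3\wr(C_3\wr C_2\wr S_{28})$ therefore has base size 3, but no greedy base of size 3.

**Corollary 4.2.** *Suppose that $1\ne H\le\mathrm{Sym}(\Omega)$ has a fixed point, and let $t\ge1$. There is a transitive group $P$ with $b(H\wr P)\le b(H)+1$ and $\mathcal G^-(H\wr P)\ge t$.*

*Proof.* Put $r=\nu(H)\le|\Omega|/2$ and $c=b(H)+1$. By Lemma 2.2(iii), $H\wr S_r$ is pointed. Appending an arbitrary point to a fixed minimum base shows that $R_c(H)\ge|\Omega|>r$. Thus $R_c(H\wr S_r)\ge2$ by (2). Now apply Proposition 4.1 $t$ times, choosing a sufficiently large prime each time. ∎

*Proof of Theorem 3.* For (a), apply Corollary 4.2 to a point stabiliser of $L$.

The algorithm in (b) is the greedy algorithm for the action on $\ell$-tuples. Let $S_3$ act on a set $\Delta$ of size 3, and apply Corollary 4.2 to a point stabiliser $H=C_2$ acting on $\Delta^\ell$. We obtain a transitive group $P$, of degree $N$ say.

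Put $\Omega=\Delta^N$, $n=|\Omega|$ and $L=S_3\wr P$. On $\Omega^\ell=(\Delta^\ell)^N$, the group $H\wr P$ has base size at most 2, and all its greedy bases have size at least $t$. In particular, $L$ has base size at most $2\ell+1$ on $\Omega$.

Let $d=n^\ell$ and $G=L\wr S_d$. Appending $\ell$ arbitrary points to a base shows that $R_{3\ell+1}(L)\ge d$. So $b(G)\le3\ell+1$ by (2).

Finally, $H\wr P$ is the stabiliser in $L$ of a constant tuple in $\Omega^\ell$. The orbit of this tuple has proportion $p=n^{1-\ell}$, so $dp\ge2$. Apply Lemma 2.3, with $s=1$, to $L$ acting on $\Omega^\ell$. It shows that every greedy run of $G$ on $\ell$-tuples takes more than $t$ rounds. ∎

## 5. Proof of Theorem 2

To obtain exact values, we need an upper bound to match Proposition 4.1(i).

Let $\mathcal S(H)$ be the set of pointwise stabilisers in $H$ of subsets of $\Omega$, including $H$ itself. Put
$$h(H)=\max\{\mathcal G(J):J\in\mathcal S(H)\}.$$
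Call $H$ *tame* if $\nu(J_\alpha)\ge2$ whenever $J\in\mathcal S(H)$ and $\alpha$ is $J$-greedy.

**Proposition 5.1.** *If $H$ is pointed and tame, and (4) holds, then $H^{[k]}$ is tame and $h(H^{[k]})\le h(H)+1$.*

*Proof.* Up to conjugacy, each member of $\mathcal S(H^{[k]})$ is a direct product of groups $Y\wr S_m$, with $Y\in\mathcal S(X)$ and $1\le m\le d$. After one greedy step, such a factor becomes a direct product of groups $Y_\omega\wr S_{m'}$. Here $1\le m'\le d$, and $\omega\in\Omega^k$ lies in a $Y$-orbit used by a greedy point of $Y\wr S_m$. By Lemmas 2.1 and 2.2(iii), it suffices to prove that
$$\nu(Y_\omega)>d\qquad\text{and}\qquad\mathcal G(Y_\omega)\le h(H).\tag{5}$$

Up to conjugacy, either $Y=J_1\times\dots\times J_k$ with each $J_i\in\mathcal S(H)$, or $Y=J\wr C_k$ with $J\in\mathcal S(H)$. In the second case put $J_i=J$ for all $i$.

We claim that $\omega_i$ is $J_i$-greedy for at least $k/2$ indices $i$. Suppose not. Choose a non-empty proper subset of the non-greedy coordinates, and replace those coordinates by greedy points. The result lies in a strictly longer $Y$-orbit; when $Y=J\wr C_k$, this uses the fact that the new pattern is non-constant.

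This produces at least $2^{k/2}-2$ distinct patterns, and each $Y$-orbit accounts for at most $k$ patterns. By (4), more than $d$ orbits are strictly longer than $\omega^Y$. By Lemma 2.2(i) they are all used, which is impossible since $m\le d$. This proves the claim.

There are now two possibilities for $Y_\omega$, up to conjugacy.

Suppose that $Y_\omega=\prod_i(J_i)_{\omega_i}$. By tameness, at least $k/2$ factors have two or more longest orbits. Lemma 2.1 gives $\nu(Y_\omega)\ge2^{k/2}>d$ and $\mathcal G(Y_\omega)\le h(H)$.

Otherwise $Y_\omega=J_\alpha\wr C_k$, and $\alpha$ is $J$-greedy by the claim. Then $\nu(J_\alpha)\ge2$, so the longest $Y_\omega$-orbits are given by the non-constant patterns of longest $J_\alpha$-orbits. There are at least $(2^k-2)/k>d$ such orbits. The corresponding stabilisers are direct products of stabilisers of $J_\alpha$-greedy points. Hence
$$\mathcal G(Y_\omega)\le\max\{1,\mathcal G(J_\alpha)\}\le h(H).$$
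Thus (5) holds in both cases. ∎

It remains to find suitable starting groups.

**Lemma 5.2.** *Let $m\ge2$. If $m$ is even, let $H=\mathrm{Sp}_m(3)$ act on $V=\mathbb F_3^m$. If $m$ is odd, let $H=\mathrm{GU}_m(2)$ act on $V=\mathbb F_4^m$. Then $H$ is pointed and tame, $b(H)=h(H)=m$, and $R_m(H)\ge2$.*

*Proof.* Every hyperplane is fixed pointwise by a non-trivial transvection or unitary reflection in $H$. So the bases for $H$ are exactly the spanning sequences of $V$. This gives $b(H)=m$ and $R_m(H)=|\mathrm{GL}(V):H|\ge2$. A greedy base for any subgroup of $H$ is linearly independent, so $h(H)=m$.

The members of $\mathcal S(H)$ are the pointwise stabilisers $H_{(U)}$ of subspaces $U$. By Witt's theorem, two vectors $v,v'\notin U$ lie in the same $H_{(U)}$-orbit if and only if
$$v-v'\in U^\perp\qquad\text{and}\qquad(v,v)=(v',v').$$

Suppose first that $U\not\subseteq U^\perp$, and choose $u\in U\setminus U^\perp$. Translation by $u$ commutes with $H_{(U)}$ and moves each orbit to a different orbit of the same length. Hence $\nu(H_{(U)})\ge2$.

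Now suppose that $U\subseteq U^\perp$.

In the symplectic case, $H$ is transitive on non-zero vectors, so it is pointed. If $U\ne0$, the cosets of $U^\perp$ other than $U^\perp$ itself are longest $H_{(U)}$-orbits, and there are at least two of them. Thus $\nu(H_{(U)})\ge2$ for every non-zero subspace $U$, and $H$ is tame.

In the unitary case, all norms $(v,v)$ are 0 or 1, and $U^\perp/U$ is non-degenerate of odd dimension $r$. With respect to an orthonormal basis of $U^\perp/U$, the vectors of norm 1 are those with an odd number of non-zero coordinates. There are
$$\frac{4^r-(-2)^r}{2}>\frac{4^r}{2}$$
of them. So the vectors of norm 1 in $U^\perp$ form an orbit of length greater than $|U^\perp|/2$.

If $v\notin U^\perp$, choose $u\in U$ with $(v,u)+(u,v)=1$. Translation by $u$ interchanges the two norms on $v+U^\perp$. Each orbit in this coset therefore has length $|U^\perp|/2$.

It follows that $H_{(U)}$ has a unique longest orbit, consisting of vectors of norm 1. Taking $U=0$ shows that $H$ is pointed. Adjoining a greedy vector to $U$ gives a subspace that is not totally isotropic, and we have seen that its pointwise stabiliser has at least two longest orbits. Hence $H$ is tame. ∎

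*Proof of Theorem 2.* Always $b(G)\le\mathcal G(G)$. A transitive group of base size 1 is regular, and has $\mathcal G(G)=1$. If $b(G)=2$, then a point stabiliser has a regular orbit, so all its longest orbits are regular and $\mathcal G(G)=2$. The groups $C_2$ and $S_3$ realise these two cases.

Let $3\le b\le g$, and put $m=b-1$ and $t=g-b$. Let $H_0$ be the group in Lemma 5.2. It is irreducible over the prime field (in the unitary case it is irreducible over $\mathbb F_4$ and contains the scalars). So $L=V{:}H_0$ is primitive and non-regular.

For $0\le i<t$, define $H_{i+1}=H_i^{[k_i]}$, where the prime $k_i$ is large enough for (4) to hold. Propositions 4.1 and 5.1 give $b(H_t)=m$ and
$$m+t\le\mathcal G^-(H_t)\le\mathcal G(H_t)\le h(H_t)\le m+t.$$
Write $H_t=H_0\wr P$ with $P$ transitive. Then $L\wr P$ is a primitive affine group of base size $m+1=b$, and all its greedy bases have size $m+t+1=g$. ∎

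## 6. Proof of Theorem 4

There are only finitely many primitive groups with sporadic socle, and they are treated in [D].

**Exceptional socle.** Let the socle be exceptional of Lie type over $\mathbb F_q$. By Liebeck and Saxl [LS], every non-identity element fixes a proportion at most $4/(3q)\le q^{-1/2}$ of the points. Averaging over the points shows that, for $K\le G$ and any $K$-greedy $\alpha$,
$$|K_\alpha|-1\le q^{-1/2}(|K|-1).$$
Since $|G|\le q^{O(1)}$, the size $\mathcal G(G)$ is bounded by an absolute constant.

**Alternating socle.** By [DR, Theorem 1.2], $\mathcal G(G)\le11\,b(G)$ except possibly when $G=A_m$ or $S_m$ acts on $r$-subsets with $2r<m<4r^2$. We treat all actions on $r$-subsets with $2r<m$.

Put $x=m/r>2$ and $B=x\log m/\log x$. Since $\binom mr\le(ex)^r$, both groups satisfy
$$b(G)\ge\frac{\log(m!/2)}{\log\binom mr}\ge c_0B$$
for an absolute constant $c_0>0$. It suffices to prove that $\mathcal G(G)=O(B)$.

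First let $G=S_m$. Before any greedy step, the current stabiliser $Y\ne1$ is the product of the symmetric groups on the cells of a partition of $\{1,\dots,m\}$. Let the cells have sizes $n_i$, with maximum $M\ge2$. Suppose the greedy choice takes $r_i$ points from cell $i$. Its orbit has length $\prod_i\binom{n_i}{r_i}$.

Put $\tau=\min\{(n_j+1)/r_j:r_j>0\}$. We claim that
$$r_i\le\frac{n_i+1}{\tau}\le r_i+1\qquad\text{for all }i.\tag{6}$$
The first inequality is the definition of $\tau$. For the second, let $j$ attain the minimum. The inequality is clear if $i=j$ or $r_i=n_i$. Otherwise, moving one chosen point from cell $j$ to cell $i$ cannot lengthen the orbit. This gives $(n_i-r_i)/(r_i+1)\le\tau-1$, as required.

Also $\tau\ge2$, since otherwise (6) gives $2r_i\ge n_i$ for all $i$, contrary to $2r<m$.

Put $y=2\sqrt x$. Every step is of at least one of the following three kinds.

1. *$\tau\ge y$.* Here
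$$\binom{n_i}{r_i}=\prod_{a=1}^{r_i}\left(\frac{n_i+1}{a}-1\right)\ge(\tau-1)^{r_i}\ge x^{r_i/2}.$$
So $|Y|$ falls by a factor of at least $x^{r/2}$. There are at most $2B$ such steps.

2. *$\tau<y$, and either $M\ge2\tau$ or $\tau=2$.* Cells of size less than $\tau$ have size at most $M/2$. If $n_i\ge\tau$, then (6) gives $r_i\ge1$, and hence
$$\frac{n_i}{2y}\le\frac{r_i+1}{2}\le r_i\le\frac{n_i+1}{2}\le\frac{3n_i}{4}.$$
After the step, every cell therefore has size at most $(1-1/(2y))M$. There are at most $2y\ln m$ such steps.

3. *$\tau>2$ and $M<2\tau$.* By (6), $r_i\le2$ and $r_i<n_i$ for all $i$. So the number of cells rises by at least $r/2$. There are at most $2x$ such steps.

Thus
$$\mathcal G(S_m)\le2B+4\sqrt x\ln m+2x=O(B).$$

Finally, $|Y_\alpha\cap A_m|=\max\{1,|Y_\alpha|/2\}$ for every $r$-set $\alpha$. Deleting the last point of a greedy base for $A_m$ therefore leaves an unfinished greedy run for $S_m$. Hence $\mathcal G(A_m)\le\mathcal G(S_m)$, which completes the proof. ∎

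## 7. Open questions

1. Does $\mathcal G(G)=O(b(G)\log^*n)$ hold for all primitive groups of degree $n$? Theorem 1 shows that this would be best possible. Blaha's general upper bound is $O(b(G)\log\log n)$.
2. Does $\mathcal G(G)=O(b(G))$ hold for almost simple primitive groups with classical socle?
3. Our examples have very large alternating sections. If a point stabiliser of a primitive group has no section $A_d$, is $\mathcal G(G)$ bounded in terms of $d$? This would be the greedy analogue of the theorem of Burness and Shalev.
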